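\documentclass[10pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ft}{\mathfrak t}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{The Jeffrey-Kirwan localization theorem by slicing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a torus $T$ act on a compact symplectic manifold $M$ with moment
map $\mu$, and let zero be a regular value of $\mu$. The
Jeffrey-Kirwan theorem computes integrals over the reduced space as
iterated residues of sums over the fixed point set. We give a short
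proof that works directly from the definition of the iterated residue.
By Liouville's theorem, a residue in one variable turns an integral
over a manifold into an integral over a level set of one component of
$\mu$. After $\dim T$ residues, the integral over $M$ has become an
integral over a fiber of $\mu$. No symplectic cuts, Fourier inversion
or normal form theorems are needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,\omega)$ be a compact connected symplectic manifold on which
an $m$-dimensional torus $T$ acts with moment map $\mu:M\to\ft^*$.
Suppose that zero is a regular value of $\mu$. Write $(M_0,\omega_0)$
for the reduced space and $\kappa_0:H_T^*(M)\to H^*(M_0)$ for the
Kirwan map. A class $\eta\in H^*_T(M)$ gives rise to an integral over
$M$ and an integral over $M_0$, and both can be computed at the fixed
points.

The first is computed by the theorem of Atiyah-Bott~\cite{AB} and
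Berline-Vergne~\cite{BV} (the ABBV theorem). For
$X\in\ft\otimes\CC$ it gives
\begin{equation}\label{eq:ABBV}
I(X):=\int_M e^{i\mu(X)}\eta(X)e^{\omega}
=\sum_F e^{i\mu(F)(X)}\int_F
\frac{\iota_F^*(\eta(X)e^{\omega})}{e(\nu(F))(X)}.
\end{equation}
Here $\iota_F:F\to M$ runs over the connected components of $M^T$, and
$e(\nu(F))$ is the equivariant Euler class of the normal bundle. The
second integral is a residue of the same sum. We prove this in the
form stated by Jeffrey and Kogan~\cite[Theorem~1]{JKo}, with an
explicit constant.

\begin{theorem}[Jeffrey-Kirwan \cite{JK1}]\label{thm:main}
For every $\eta\in H_T^*(M)$,
\begin{equation}\label{eq:main}
\int_{M_0}\kappa_0(\eta)e^{\omega_0}
=c\cdot\Res^\Lambda\left(\sum_F e^{i\mu(F)(X)}\int_F
\frac{\iota_F^*(\eta(X)e^{\omega})}{e(\nu(F))(X)}\,[dX]\right),
\qquad c=\frac{i^m d_{M_0}}{\vol T}.
\end{equation}
Here $\Res^\Lambda$ is the residue with respect to a cone
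$\Lambda\subset\ft$, recalled in Section~\ref{sec:residues}, and
$d_{M_0}$ is the order of the generic stabilizer on $\mu^{-1}(0)$.
\end{theorem}

The fixed points need not be isolated, $M_0$ may be an orbifold, and
the points $\mu(F)$ need not be in general position with respect to
the weights.

Earlier proofs are of two kinds. Those of the first kind integrate
$I(X)$ over the Lie algebra. Jeffrey and Kirwan~\cite{JK1} combine the
Fourier transform with the normal form of $\omega$ near $\mu^{-1}(0)$.
Vergne~\cite{V} computes the Fourier transform near zero by pushing
forms forward along $\mu$, and Liu~\cite{Liu} uses a Gaussian integral
instead. These methods also cover nonabelian groups, which we do not
consider. To reach~\eqref{eq:main} along this route, one must in
addition regularize the integral of each singular term
of~\eqref{eq:ABBV} and identify the result with an iterated residue;
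see \cite[Section~8]{JK1} and \cite[Section~3]{JK2}.

Proofs of the second kind construct auxiliary spaces. For a circle,
Kalkman~\cite{K} localizes on the manifold with boundary
$\{\mu\geq0\}$, and Lerman~\cite{L} on the symplectic cut. For a
torus, localization formulas come from crossing the walls of the
moment polytope~\cite{GK,M} or from cobordisms~\cite{GGK}. Jeffrey and
Kogan~\cite{JKo} obtain~\eqref{eq:main} by cutting along a suitably
wide cone, localizing on the resulting orbifold, and showing that the
new fixed points do not contribute. An algebraic proof is given
in~\cite{O}.

Our approach is to apply the residues to the \emph{left} side
of~\eqref{eq:ABBV}, one at a time. The residue in $X_m$ of an integral
over $M$ with phase $\mu(X)$ turns out to be an integral of the same
type over the slice $\{\mu_m=0\}$. The next residue gives an integral
over $\{\mu_{m-1}=\mu_m=0\}$, and so on, until we arrive at
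$\mu^{-1}(0)$. The group plays no role in this process. We localize
only once, on $M$, and divide by $T$ only at the end. The slicing
argument, which uses Liouville's theorem and integration by parts,
replaces both the Fourier analysis in the first kind of proof and the
auxiliary geometry in the second. Of the theory of $\Res^\Lambda$ we
use only the definition.

Several ingredients are borrowed. The closest earlier work is
Vergne's~\cite{V}. There, too, polynomials in $X$ become derivatives
across the level sets of $\mu$, and only the class of $\eta$ near
$\mu^{-1}(0)$ matters. Splitting $M$ along a level set and taking a
residue at infinity goes back to Kalkman~\cite{K}, and our use of
Liouville's theorem is the classical Wiener-Hopf argument. The fact
that $I$ is entire, and a small shift of $\mu$, are both exploited
in~\cite{JKo}. The closing volume computation is that of Duistermaat
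and Heckman~\cite{DH}. What we have not found in the literature is the
slicing statement, Proposition~\ref{prop:slice}, and the resulting
proof.

Section~\ref{sec:prelim} fixes conventions and states the results we
quote, and Section~\ref{sec:residues} defines the residues. The proof
itself occupies Sections~\ref{sec:slice} and~\ref{sec:JK}.

\section{Equivariant forms and other preliminaries}\label{sec:prelim}

\subsection{ABBV localization theorem}
An equivariant form is a polynomial $\eta(X)$ on $\ft$ whose
coefficients are invariant complex differential forms. We use the
conventions
$$
(d_T\eta)(X)=d\eta(X)-i\,\iota_{X_M}\eta(X),\qquad
d\mu(X)=\iota_{X_M}\omega .
$$
Thus $\omega+i\mu(X)$ is $d_T$-closed, as~\eqref{eq:ABBV} requires.
The model with differential $d-\iota_{X_M}$ differs only by the
substitution $X\mapsto iX$. Symplectic manifolds and orbifolds are
oriented by their Liouville forms.

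The ABBV theorem \cite{AB,BV} states that
$\int_M\alpha=\sum_F\int_F\iota_F^*\alpha/e(\nu(F))$ for every closed
equivariant form $\alpha$. Applied to each term of the series
$\eta e^{\omega+i\mu}$, it gives~\eqref{eq:ABBV}. The class
$e(\nu(F))(X)$ is a nonzero constant times the product of the weights
of $\nu(F)$, plus a nilpotent term. So each integral over $F$
in~\eqref{eq:ABBV} is a polynomial divided by a product of weights.

\subsection{Kirwan map}
Since $d\mu(X)=\iota_{X_M}\omega$, the action is locally free wherever
$\mu$ is a submersion. A form is \emph{basic} if it is invariant and
annihilated by all $\iota_{X_M}$. Cartan's theorem
\cite[Chapter~5]{GS} says that, for a locally free action, the
inclusion of basic forms into equivariant forms (as constant
polynomials) is an isomorphism in cohomology. On $Z=\mu^{-1}(0)$,
basic forms are the pullbacks of forms on $M_0$ by $\pi:Z\to M_0$. By
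definition, $\kappa_0(\eta)=[\eta_0]$ when $\eta|_Z$ is cohomologous
to $\pi^*\eta_0$. Also $\omega|_Z=\pi^*\omega_0$.

The set $Z$ is connected~\cite{A}, so its generic stabilizer has a
well-defined order $d_{M_0}$. This is our only use of connectedness.
If $Z$ is empty we put $d_{M_0}=1$.

\subsection{Densities}
To avoid signs we integrate smooth complex densities, and regard top
degree forms on $M$ as densities. Let $\sigma$ be a density on a
manifold $N$, and $p$ a regular value of $\phi:N\to\RR^k$. Then
$\sigma/d\phi$ denotes the density on $\phi^{-1}(p)$ obtained by
writing $\sigma$ in local coordinates that include
$\phi_1,\dots,\phi_k$ and deleting $d\phi_1\cdots d\phi_k$. The
division can be done one coordinate at a time.

\section{Residues}\label{sec:residues}

We follow \cite[Section~3]{JK2} and \cite[Section~3]{JKo}.

\subsection{Residues in one variable}
Consider a finite sum
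\begin{equation}\label{eq:one}
f(z)=\sum_{\lambda\in\RR}g_\lambda(z)e^{i\lambda z}
\end{equation}
with rational coefficients $g_\lambda$, which are uniquely determined
by $f$. Set
$$
f_+(z)=\sum_{\lambda>0}g_\lambda(z)e^{i\lambda z},\qquad
\Res f=\sum_{b\in\CC}\res_{z=b}f_+(z).
$$
The treatment of $\lambda=0$ is immaterial, since the perturbation
in~\eqref{eq:cone} below avoids zero exponents.

\subsection{Iterated residues}
Let $\cR_k$ be the space spanned by the functions
\begin{equation}\label{eq:several}
g(X)e^{i\lambda(X)},\qquad g=\frac{q}{\alpha_1\cdots\alpha_r},
\qquad X\in\CC^k,
\end{equation}
where $q$ is a polynomial and $\lambda$ and $\alpha_j\neq0$ are real
linear forms. Write $X=(X',X_k)$. Let $\Res_k$ be the operation $\Res$
in the variable $X_k$, with $X'$ fixed and generic, and put
$\Res_1^k=\Res_1\circ\dots\circ\Res_k$.

\begin{lemma}\label{lem:poly}
$\Res_k$ maps $\cR_k$ to $\cR_{k-1}$. For fixed $g$, the function
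$\lambda\mapsto\Res_1^k(ge^{i\lambda})$ is polynomial on each
component of the complement of finitely many hyperplanes.
\end{lemma}

\begin{proof}
The poles of $g$ in $X_k$ are at $X_k=\ell(X')$ for finitely many real
linear forms $\ell$. By the formula for the residue at a pole of
finite order, the residue of $ge^{i\lambda}$ there is a finite sum
$$
\sum_a\lambda_k^a\,g_{\ell,a}(X')\,e^{i\lambda(X',\ell(X'))},
$$
where the $g_{\ell,a}$ have the same shape as $g$ and do not depend
on~$\lambda$. These terms are kept if $\lambda_k>0$ and dropped
otherwise. The new exponent is a surjective linear function of
$\lambda$, so the second claim follows by induction on $k$.
\end{proof}

We take these hyperplanes to be the ones produced by the proof, on
which an exponent vanishes at some stage.

\subsection{Residues with respect to cones}
Fix an inner product on $\ft$. Let $\Lambda$ be a component of the set
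in $\ft$ where no weight at a fixed point vanishes. Choose generic
linear coordinates $X_1,\dots,X_m$ with $(0,\dots,0,1)\in\Lambda$, and
let $\Delta\,dX_1\cdots dX_m$ be the Euclidean volume element. For a
sum $f$ of terms~\eqref{eq:several} with these weights as
denominators, set
\begin{equation}\label{eq:cone}
\Res^\Lambda(f\,[dX])
=\Delta\lim_{s\to0^+}\Res_1^m\big(e^{is\rho(X)}f(X)\big).
\end{equation}
Here $\rho\in\ft^*$ is positive on $\Lambda$ and generic: for each
exponent $\lambda$ of $f$ and all small $s>0$, the point
$\lambda+s\rho$ avoids the hyperplanes of Lemma~\ref{lem:poly}. By
that lemma the limit exists, and it is simply $\Delta\Res_1^mf$ when
the exponents themselves avoid the hyperplanes. In the remaining
cases, \eqref{eq:cone} is the perturbation prescribed in~\cite{JKo},
with one $\rho$ for all terms. We will not need to know that the
residue is independent of the coordinates, because our proof works for
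any choice.

\section{Residues of integrals}\label{sec:slice}

There is no group action or symplectic form in this section.

\subsection{One slice}
Let $N$ be a compact manifold without boundary, and $h:N\to\RR$ a
smooth function with zero as a regular value. Put $N'=h^{-1}(0)$. For
small $\varepsilon>0$, identify $h^{-1}[-\varepsilon,\varepsilon]$
with $[-\varepsilon,\varepsilon]\times N'$ so that $h$ becomes the
first coordinate~$t$. Let $\tau(z)$ be a polynomial whose coefficients
are densities on $N$. On this collar write
$$
\tau(z)=\sum_j z^j\,b_j(t)\,dt,
$$
where the $b_j(t)$ are densities on $N'$.

\begin{lemma}\label{lem:slice}
If $f(z)=\int_Ne^{izh}\tau(z)$ is of the form~\eqref{eq:one}, then
$$
\Res f=-i\int_{N'}\sum_j i^j\,b_j^{(j)}(0).
$$
\end{lemma}

\begin{proof}
Split $f$ in two ways. Write $f=f_++f_-$ according to the sign of the
exponent, and $f=u+v$, where $u$ and $v$ are the integrals over
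$\{h\geq0\}$ and $\{h<0\}$. Both $u$ and $v$ are entire. Put
$$
r=f_+-u=v-f_- .
$$
For large $|z|$, the first expression is bounded by a power of $|z|$
in the closed upper half plane, and the second in the closed lower
half plane. Since $r$ has finitely many poles, it is rational by
Liouville's theorem. It has the same residues as $f_+$. Hence $\Res f$
is the coefficient of $1/z$ in the expansion of $r$ at infinity.

We read off this coefficient along the ray $z=iy$, $y\to+\infty$.
There $f_+$ is exponentially small, and so is the contribution of
$\{h>\varepsilon\}$ to $u$. With $a_j(t)=\int_{N'}b_j(t)$, the rest of
$u$ is $\sum_jz^j\int_0^\varepsilon e^{izt}a_j(t)\,dt$. Integrating by
parts $j+1$ times gives
$$
\int_0^\varepsilon e^{izt}a_j(t)\,dt
=\sum_{l=0}^{j}\Big(\frac iz\Big)^{l+1}a_j^{(l)}(0)+O(y^{-j-2}).
$$
So the coefficient of $1/z$ in $r=f_+-u$ is
$-\sum_ji^{j+1}a_j^{(j)}(0)$.
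\end{proof}

\subsection{Iteration}

\begin{prop}\label{prop:slice}
Let $N$ be a compact manifold without boundary, $\phi:N\to\RR^k$ a
smooth map, and $\sigma(X)$ a polynomial on $\CC^k$ whose coefficients
are densities on $N$. Assume that
\begin{enumerate}
\item zero is a regular value of $(\phi_j,\dots,\phi_k)$ for
$j=1,\dots,k$;
\item near $\phi^{-1}(0)$ the density $\sigma(X)$ does not depend on
$X$;
\item the function $f(X)=\int_Ne^{i\phi(X)}\sigma(X)$, where
$\phi(X)=\sum\phi_jX_j$, belongs to $\cR_k$.
\end{enumerate}
Then
$$
\Res_1^kf=(-i)^k\int_{\phi^{-1}(0)}\sigma/d\phi .
$$
\end{prop}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Put
$\phi'=(\phi_1,\dots,\phi_{k-1})$ and $N'=\phi_k^{-1}(0)$. For generic
$X'$, apply Lemma~\ref{lem:slice} with $h=\phi_k$ and
$\tau(z)=e^{i\phi'(X')}\sigma(X',z)$, using one collar for all $X'$.
Differentiating $e^{i\phi'(X')}$ in $t$ only brings down factors
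polynomial in $X'$. Therefore
$$
\Res_kf=-i\int_{N'}e^{i\phi'(X')}\sigma'(X'),
$$
where $\sigma'$ is a polynomial whose coefficients are densities
on~$N'$.

Near $\phi^{-1}(0)$ we have $b_j=0$ for $j\geq1$, by (2). So there
$\sigma'=\sigma/d\phi_k$, which does not depend on $X'$. Thus
$(N',\phi'|_{N'},\sigma')$ satisfies (2). It inherits (1) from $\phi$,
and it satisfies (3) because $\Res_kf\in\cR_{k-1}$. The induction
hypothesis now gives the result, since
$(\sigma/d\phi_k)/d\phi'=\sigma/d\phi$.
\end{proof}

\begin{example}
Take $M=\CC P^2$, $T=\RR^2/\mathbb Z^2$ and $\eta=1$. Let the moment
triangle have vertices $(-a,-b)$, $(1-a,-b)$ and $(-a,1-b)$, where
$a,b>0$ and $a+b<1$. Only the last vertex has a positive exponent in
$X_2$, so
$$
\Res_2I=\Res_2\frac{-e^{i(-aX_1+(1-b)X_2)}}{X_2(X_2-X_1)}
=\frac{e^{-iaX_1}-e^{i(1-a-b)X_1}}{X_1}
=-i\int_{-a}^{1-a-b}e^{itX_1}\,dt .
$$
This is an integral over the horizontal chord of the triangle through
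the origin. The second residue gives $-1=(-i)^2$, in agreement with
the fact that $M_0$ is a point.
\end{example}

\section{Proof of the Jeffrey-Kirwan localization formula}\label{sec:JK}

\subsection{The choice of the representative}
Let $B\subset\ft^*$ be an open ball about zero consisting of regular
values of $\mu$. By Cartan's theorem, on $\mu^{-1}(B)$ we can write
$\eta=\beta+d_T\gamma$ with $\beta$ closed and basic. Choose
$\chi\in C_c^\infty(B)$ equal to $1$ on a smaller open ball $B'$ about
zero, and replace $\eta$ by $\eta-d_T((\chi\circ\mu)\gamma)$. The
class of $\eta$ is unchanged, and now $\eta=\beta$ on
$U=\mu^{-1}(B')$. In particular $\eta|_Z=\pi^*\eta_0$, where $\eta_0$
represents $\kappa_0(\eta)$.

Let $\sigma(X)$ be the top degree part of $\eta(X)e^\omega$. It does
not depend on $X$ over $U$, and
$$
I(X)=\int_Me^{i\mu(X)}\sigma(X).
$$
By~\eqref{eq:ABBV}, this function is the sum in~\eqref{eq:main} and
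lies in $\cR_m$.

\subsection{From $M$ to the level set}
Write $\mu(X)=\sum\mu_jX_j$. By Sard's theorem, for almost every
$p\in B'$ the point $(p_j,\dots,p_m)$ is a regular value of
$(\mu_j,\dots,\mu_m)$ for all $j$. For such $p$,
Proposition~\ref{prop:slice} with $\phi=\mu-p$ gives
$$
\Res_1^m\big(e^{-ip(X)}I(X)\big)
=(-i)^m\int_{\mu^{-1}(p)}\sigma/d\mu .
$$
The right side is continuous on $B'$, because $\mu$ is a proper
submersion over $B'$. The left side is continuous off finitely many
affine hyperplanes, by Lemma~\ref{lem:poly}. So the identity holds at
every $p\in B'$ off these hyperplanes. Taking $p=-s\rho$ and letting
$s\to0^+$, we obtain
\begin{equation}\label{eq:level}
\Res^\Lambda(I\,[dX])=(-i)^m\Delta\int_Z\sigma/d\mu .
\end{equation}

\subsection{From the level set to $M_0$}
Let $\iota_1,\dots,\iota_m$ be the contractions with the vector fields
generated by the coordinate basis of $\ft$. These fields are linearly
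independent on $U$, so there are invariant $1$-forms $\theta_j$ on $U$
with $\iota_k\theta_j=\delta_{jk}$. Since $\iota_k\omega=d\mu_k$ and
$\iota_kd\mu_j=0$, the form
$\omega'=\omega-\sum_j\theta_j\wedge d\mu_j$ is annihilated by every
$\iota_k$. On $U$ we have
$$
\eta e^\omega=\beta e^{\omega'}\prod_j(1+\theta_j\wedge d\mu_j).
$$
Expand the product. A term that omits the factor
$\theta_k\wedge d\mu_k$ is annihilated by $\iota_k$, so its top degree
part vanishes. Hence $\sigma$ is the top degree part of
$\beta e^{\omega'}\prod_j\theta_j\wedge d\mu_j$.

The restriction of $\beta e^{\omega'}$ to $Z$ is
$\pi^*(\eta_0e^{\omega_0})$. So $\sigma/d\mu$ is the product of the
density defined by $\eta_0e^{\omega_0}$ on $M_0$ and the density
$|\theta_1\wedge\dots\wedge\theta_m|$ along the orbits. There is no
sign: it would not depend on $\beta$, and for $\beta=1$ all these
densities are positive. A generic orbit has volume
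$\vol T/(\Delta\,d_{M_0})$, and Fubini's theorem gives
$$
\Delta\int_Z\sigma/d\mu
=\frac{\vol T}{d_{M_0}}\int_{M_0}\kappa_0(\eta)e^{\omega_0}.
$$
Together with~\eqref{eq:level}, this proves
Theorem~\ref{thm:main}.\qed

\begin{remark}
The argument also shows that the right side of~\eqref{eq:main} is
independent of $\Lambda$, $\rho$ and the coordinates. For disconnected
$M$ it applies to each component; one then takes $c=i^m/\vol T$ and
weights each component of $M_0$ by the reciprocal of the order of its
generic stabilizer.
\end{remark}

\begin{thebibliography}{GGK}

\bibitem[A]{A} M.~F. Atiyah, \emph{Convexity and commuting
Hamiltonians}, Bull. London Math. Soc. \textbf{14} (1982), 1--15.

\bibitem[AB]{AB} M.~F. Atiyah and R.~Bott, \emph{The moment map and
equivariant cohomology}, Topology \textbf{23} (1984), 1--28.

\bibitem[BV]{BV} N.~Berline and M.~Vergne, \emph{Classes
caract\'eristiques \'equivariantes. Formule de localisation en
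cohomologie \'equivariante}, C. R. Acad. Sci. Paris \textbf{295}
(1982), 539--541.

\bibitem[DH]{DH} J.~J. Duistermaat and G.~J. Heckman, \emph{On the
variation in the cohomology of the symplectic form of the reduced
phase space}, Invent. Math. \textbf{69} (1982), 259--268.

\bibitem[GGK]{GGK} V.~Ginzburg, V.~Guillemin and Y.~Karshon,
\emph{Cobordism theory and localization formulas for Hamiltonian group
actions}, Internat. Math. Res. Notices (1996), 221--234.

\bibitem[GK]{GK} V.~Guillemin and J.~Kalkman, \emph{The Jeffrey-Kirwan
localization theorem and residue operations in equivariant
cohomology}, J. Reine Angew. Math. \textbf{470} (1996), 123--142.

\bibitem[GS]{GS} V.~Guillemin and S.~Sternberg, \emph{Supersymmetry
and Equivariant de Rham Theory}, Springer, 1999.

\bibitem[JK1]{JK1} L.~C. Jeffrey and F.~C. Kirwan, \emph{Localization
for nonabelian group actions}, Topology \textbf{34} (1995), 291--327.

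\bibitem[JK2]{JK2} L.~C. Jeffrey and F.~C. Kirwan, \emph{Localization
and the quantization conjecture}, Topology \textbf{36} (1997),
647--693.

\bibitem[JKo]{JKo} L.~Jeffrey and M.~Kogan, \emph{Localization
theorems by symplectic cuts}, arXiv:math/0310222.

\bibitem[K]{K} J.~Kalkman, \emph{Cohomology rings of symplectic
quotients}, J. Reine Angew. Math. \textbf{458} (1995), 37--52.

\bibitem[Le]{L} E.~Lerman, \emph{Symplectic cuts}, Math. Res. Lett.
\textbf{2} (1995), 247--258.

\bibitem[Li]{Liu} K.~Liu, \emph{Remarks on nonabelian localization},
Internat. Math. Res. Notices (1995).

\bibitem[M]{M} S.~Martin, \emph{Transversality theory, cobordisms, and
invariants of symplectic quotients}, arXiv:math/0001001.

\bibitem[O]{O} R.~Ontani, \emph{Formulae of Jeffrey-Kirwan type in
enumerative geometry}, Ph.D. thesis, SISSA, 2024.

\bibitem[V]{V} M.~Vergne, \emph{A note on the Jeffrey-Kirwan-Witten
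localisation formula}, Topology \textbf{35} (1996), 243--266.

\end{thebibliography}

\end{document}
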